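\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, left=3cm, right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Pn}{\mathcal{P}_n}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Links of semiholomorphic polynomials and their derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:\C^2\to\C$ be a polynomial in $u$, $v$ and $\bar v$. Bode and Hirasawa showed that the link of a weakly isolated singularity of $f$ and a sublink of the link of $f_u$ can be prescribed independently. We give a short proof of a stronger statement: the entire links of $f,\partial_uf,\ldots,\partial_u^mf$ can be prescribed independently, for any $m$. General position reduces the problem to a loop in a punctured plane, and this loop is realised by an explicit formula.
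\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When a complex polynomial with simple roots moves along a loop, its roots draw a braid. So do the roots of each of its derivatives, as long as they remain simple. In this paper we prescribe all of these braids at once and turn them into links of singularities.

A map $f:\C^2\to\C$ is \textbf{semiholomorphic} if it is a polynomial in $u$, $v$ and $\bar v$. Regard it as a map $\R^4\to\R^2$. It has a \textbf{weakly isolated singularity} at the origin if $f$ and its Jacobian matrix vanish there, while the Jacobian matrix has rank $2$ at all other zeros of $f$ near the origin. The zeros of $f$ on a small sphere $S^3_\rho$ about the origin then form a link, whose type does not depend on $\rho$. This is the \textbf{link of the singularity}.

Akbulut and King \cite{ak} realised every link by a weakly isolated singularity of a real polynomial map, and Bode \cite{bode:ak} showed that the map can be chosen semiholomorphic. Bode and Hirasawa added control over the derivative $f_u=\partial_uf$.

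\begin{theorem}[{\cite[Theorem 1.1]{bh}}]\label{thm:bh}
Given two links $L$ and $L'$ in $S^3$, one can find a semiholomorphic polynomial $f$ for which $f$ and $f_u$ have weakly isolated singularities at the origin, the link of $f$ is $L$, and the link of $f_u$ contains $L'$ as a sublink.
\end{theorem}

Their proof first realises any pair of braids by the roots and critical points of a loop of polynomials. This step uses the trees associated with polynomials and the covering that sends a polynomial to its critical values and constant term. It then adapts the construction of \cite{bode:ak}, which resolves the crossings of a singular braid. The braid of critical points is traversed twice in the process, which is why $L'$ appears only as a sublink.

We give a proof that uses none of these results, produces no extra components, and treats any number of derivatives in the same way. Write $b(L)$ for the braid index of $L$. By Alexander's theorem \cite{alexander} and stabilisation, $L$ is the closure of a braid on $d$ strands for every $d\geq b(L)$.

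\begin{theorem}\label{thm:main}
Let $L_0,\ldots,L_m$ be links in $S^3$, and let $n$ be an integer with $n-j\geq\max\{2,b(L_j)\}$ for all $j$. Then there is a semiholomorphic polynomial $f$, monic of degree $n$ in $u$, such that for each $j=0,\ldots,m$ the derivative $\partial_u^jf$ has a weakly isolated singularity at the origin with link $L_j$.
\end{theorem}

The case $m=1$ implies Theorem~\ref{thm:bh}, and the case $m=0$ recovers the existence theorems of \cite{ak,bode:ak}. Unlike \cite{bode:ak}, we give no bound on the degree in $v$ and $\bar v$. The results of \cite{bh} on fibrations and T-homogeneous braids are not considered here.

The idea is to map a plane into the space of polynomials in general position. The $j$th derivative then has a multiple root at only finitely many points of the plane, and these sets of points are disjoint for different $j$. Hence the braids can be chosen independently, by writing one word after another in a free group. It remains to realise one loop in a punctured plane on all small circles $|v|=r$, and Eq.~\eqref{eq:gamma} does this.

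Several ingredients have precedents. Rudolph \cite{rudolph} studied the closed braids defined by loops in a plane punctured at the branch points of an algebraic function, and obtained closed braids by approximation. Loops of the form $p(u)-\gamma(t)$ are used in \cite{bh}; see also \cite{kulikov}. Our plane is an elementary substitute for the generic line in Zariski's theorem on fundamental groups of hypersurface complements. The device of perturbing a degenerate $\pi$-periodic loop by an odd term of higher order comes from \cite{bode:ak}. We apply it to a single point moving in a plane, rather than to a singular braid. The final rescaling is that of \cite{bode:real}.

Section~\ref{sec:braids} constructs the plane and the word. As a by-product it recovers the theorem of \cite{bh} on pairs of braids. Section~\ref{sec:sing} realises the word on small circles, proves Theorem~\ref{thm:main} and ends with an example.

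\section{Braids formed by derivatives}\label{sec:braids}

Besides Alexander's theorem, the Stone--Weierstrass theorem and polynomial interpolation, the proof uses two textbook facts about semialgebraic sets. All dimensions are real.
\begin{enumerate}
\item[(S1)] Let $F:E\to\R^N$ be a semialgebraic map. If all fibres of $F$ are finite, then $\dim E\leq N$. If $\dim E\leq N$, then almost every fibre is finite, and if $\dim E<N$, then almost every fibre is empty \cite[Chapter 4, \S1]{vdd}.
\item[(S2)] A positive semialgebraic function $\mu$ on $(0,r_0]$ satisfies $\mu(r)\geq r^N$ for some integer $N\geq1$ and all small $r$ \cite[Proposition 2.6.1]{bcr}.
\end{enumerate}

Fix $0\leq m<n$, and let $\Pn\cong\C^n$ be the space of polynomials $p(u)=u^n+c_{n-1}u^{n-1}+\dots+c_0$. For $0\leq j\leq m$ let $D_j\subset\Pn$ be the algebraic set of those $p$ for which $p^{(j)}$ has a multiple root. Along a loop in $\Pn\setminus D_j$ the roots of the $j$th derivatives form a closed braid on $n-j$ strands in $\C\times S^1$. We call it the \textbf{$j$th braid} of the loop. Its type, that is, its conjugacy class in the braid group $\B_{n-j}$, depends only on the free homotopy class of the loop in $\Pn\setminus D_j$.

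We have $p\in D_j$ exactly when $-j!\,c_j$ is a critical value of $p^{(j)}-j!\,c_j$, a polynomial that depends only on $c_{j+1},\ldots,c_{n-1}$. Once these higher coefficients are fixed, the condition therefore leaves finitely many choices for $c_j$. So forgetting $c_j$ is finite-to-one on $D_j$, and forgetting $c_i$ and $c_j$ is finite-to-one on $D_i\cap D_j$. By (S1),
\begin{equation}\label{eq:dim}
\dim D_j\leq 2n-2,\qquad \dim (D_i\cap D_j)\leq 2n-4\quad\text{for }i\neq j.
\end{equation}

For a finite set $Z\subset\R$ we base loops in $\C\setminus Z$ in the open upper half-plane. The group $\pi_1(\C\setminus Z)$ is free on generators $x_z$, $z\in Z$. The loop $x_z$ leaves the upper half-plane just to the left of $z$, passes below $z$, and returns just to the right of $z$.

\begin{proposition}\label{prop:plane}
Let $B_j\in\B_{n-j}$ for $j=0,\ldots,m$. There is a map $\Phi:\C\to\Pn$, polynomial in $z$ and $\bar z$, with the following properties. The set $Z=\Phi^{-1}(D_0\cup\dots\cup D_m)$ is a finite subset of $\R$, and there is a loop $w$ in $\C\setminus Z$ such that the $j$th braid of $\Phi\circ w$ is conjugate to $B_j$ for every $j$.
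\end{proposition}

\begin{proof}
Represent $B_j$ by a loop of monic polynomials of degree $n-j$ with simple roots. Integrating $j$ times from $0$ and multiplying by $n!/(n-j)!$ gives a loop $\beta_j$ in $\Pn\setminus D_j$ whose $j$th braid is $B_j$. Take disjoint circles $C_0,\ldots,C_m$ in $\C$ and regard $\beta_j$ as a map on $C_j$. By the Stone--Weierstrass theorem there is a polynomial map $\Phi$ in $z,\bar z$ that is so close to $\beta_j$ on $C_j$, for every $j$, that the linear homotopy between them misses $D_j$. Then
\begin{equation}\label{eq:circles}
\text{$\Phi(C_j)$ misses $D_j$, and the $j$th braid of $\Phi|_{C_j}$ is conjugate to $B_j$.}
\end{equation}

Next we put $\Phi$ in general position. For an algebraic set $E\subset\Pn$, the fibre over $c$ of the map
\[
\C\times E\to\C^n,\qquad (z,p)\mapsto p-\Phi(z),
\]
is a copy of $(\Phi+c)^{-1}(E)$. By \eqref{eq:dim} and (S1), for almost every $c$ this fibre is finite if $E=D_j$ and empty if $E=D_i\cap D_j$ with $i\neq j$. Replace $\Phi$ by $\Phi+c$ for such a $c$, small enough to preserve \eqref{eq:circles}. The sets $Z_j=\Phi^{-1}(D_j)$ are now finite and pairwise disjoint. Let $Z$ be their union.

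After a rotation of the plane, the points of $Z$ have distinct real parts, so they lie on the graph of a real polynomial $h$. Compose $\Phi$ with the homeomorphism $x+\rmi y\mapsto x+\rmi(y+h(x))$ and replace the $C_j$ and $Z_j$ by their preimages. This preserves all of the above and achieves $Z\subset\R$.

In $\C\setminus Z_j$ the loop $C_j$ is freely homotopic to a word $w_j$ in the letters $x_z$, $z\in Z_j$. Put
\[
w=w_0w_1\cdots w_m\in\pi_1(\C\setminus Z).
\]
For $i\neq j$ every letter of $w_i$ is trivial in $\C\setminus Z_j$, because $Z_i\cap Z_j=\emptyset$. Thus $w$ is freely homotopic to $C_j$ in $\C\setminus Z_j$. Applying $\Phi$ gives a homotopy in $\Pn\setminus D_j$, and \eqref{eq:circles} finishes the proof.
\end{proof}

The following consequence is not needed later. As in \cite{bh}, let $\widehat X_n$ consist of those $p\in\Pn$ that have $n-1$ distinct critical values, all different from $0$ and $p(0)$.

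\begin{corollary}[{\cite[Theorem 1.2]{bh}}]
The homomorphism $\pi_1(\widehat X_n)\to\B_n\times\B_{n-1}$ given by the roots and the critical points is surjective.
\end{corollary}

\begin{proof}
The complement of $\widehat X_n$ in $\Pn$ is a proper complex algebraic subset, so a small perturbation moves any loop into $\widehat X_n$. Applying this to the loops $\beta_0$ and $\beta_1$, chosen to start at the base point, shows that the image $G$ projects onto both factors. Hence $G\cap(\B_n\times1)$ is normal in $\B_n\times1$. By Proposition~\ref{prop:plane} it meets every conjugacy class of $\B_n\times1$, so it is the whole factor. The same holds for $1\times\B_{n-1}$.
\end{proof}

\section{Singularities with prescribed links}\label{sec:sing}

Write $v=r\rme^{\rmi t}$. Let $\cR$ be the algebra of functions on $\C\setminus\{0\}$ spanned over $\C$ by the monomials $v^\alpha\bar v^\beta$ with $\alpha,\beta\in\mathbb{Z}$ and $\alpha+\beta\geq0$. It is closed under conjugation, and it contains $\rme^{2\rmi t}=v/\bar v$ and $r\sin t=\operatorname{Im}v$. Its elements are polynomials in $r$ and $\rme^{\pm\rmi t}$, so they and their $r$-derivatives are bounded near $v=0$.

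\begin{lemma}\label{lem:loop}
Let $Z\subset\R$ be finite and let $w\in\pi_1(\C\setminus Z)$. There is $\gamma\in\cR$ such that, for all small $r>0$, the loop $t\mapsto\gamma(r\rme^{\rmi t})$ avoids $Z$ and represents $w$.
\end{lemma}

\begin{proof}
Write $w=x_{z_1}^{\varepsilon_1}\cdots x_{z_\ell}^{\varepsilon_\ell}$ with $\varepsilon_i=\pm1$, and choose $0<t_1<\dots<t_\ell<\pi/2$. Hermite interpolation gives a real polynomial $a(t)$ in $\cos 2t$ with $a(t_i)=z_i$ and $a'(t_i)=\varepsilon_i$ for all $i$. Put $q(t)=\prod_{i=1}^\ell\sin^2(t-t_i)$ and
\begin{equation}\label{eq:gamma}
\gamma(r\rme^{\rmi t})=a(t)+\rmi\bigl(q(t)-r\sin t\bigr).
\end{equation}
Both $a$ and $q$ are polynomials in $\rme^{\pm2\rmi t}$, so $\gamma\in\cR$.

For $t\in[\pi,2\pi]$ we have $\operatorname{Im}\gamma>0$, since $q$ and $-r\sin t$ are non-negative there and have no common zero. For $t\in(0,\pi)$ we have $\operatorname{Im}\gamma\leq0$ exactly when $q(t)/\sin t\leq r$. The function $q(t)/\sin t$ is non-negative and tends to $+\infty$ at both ends of $(0,\pi)$. Its zeros are the $t_i$, and they are non-degenerate minima. For small $r$ the set where $\operatorname{Im}\gamma\leq0$ is therefore a union of $\ell$ disjoint closed intervals $I_i$, which contain $t_i$ in their interiors and shrink to $t_i$ as $r\to0$.

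For small $r$ the real part $a$ is strictly monotone on $I_i$, in the direction $\varepsilon_i$, and takes a value in $Z$ only at $t_i$. At that moment $\gamma=z_i-\rmi r\sin t_i$ lies strictly below $z_i$. So $\gamma$ avoids $Z$, and its $i$th excursion from the upper half-plane is $x_{z_i}^{\varepsilon_i}$.
\end{proof}

The next lemma shrinks a family of braids towards the origin. We identify $S^3_\rho\setminus\{v=0\}$ with $\{|u|<\rho\}\times S^1$ by $(u,v)\mapsto(u,v/|v|)$. This is the standard solid torus in which braids are closed.

\begin{lemma}\label{lem:scale}
Let $g_v(u)=\sum_{i=0}^dc_i(v)u^i$, where $d\geq2$, all $c_i\in\cR$, and $c_d$ is a non-zero constant. Suppose that $g_v$ has simple roots for $0<|v|\leq r_0$, and let $B$ be the braid that they form over the circles $|v|=r\leq r_0$. Then for every sufficiently large integer $k$,
\begin{equation}\label{eq:scale}
f(u,v)=|v|^{2kd}\,g_v\!\left(\frac{u}{|v|^{2k}}\right)=\sum_{i=0}^d(v\bar v)^{k(d-i)}c_i(v)u^i
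\end{equation}
is a semiholomorphic polynomial with a weakly isolated singularity at the origin, whose link is the closure of $B$.
\end{lemma}

\begin{proof}
For large $k$ the powers of $v\bar v$ clear all denominators, every monomial of $f$ has degree at least $2$, and $f(u,0)=c_du^d$. Thus $f$ and its Jacobian matrix vanish at the origin, and all other zeros have $v\neq0$. If $|v|\leq r_0$, such a zero is a simple root of the holomorphic function $f(\cdot,v)$, so the Jacobian matrix has rank $2$ there. The singularity is therefore weakly isolated.

To identify the link, we deform the cylinder $|v|=\rho$ into the sphere $S^3_\rho$. Label the roots of $g_v$ as smooth functions $\zeta_1,\ldots,\zeta_d$ of $(r,t)\in(0,r_0]\times[0,2\pi]$. They are bounded, since the coefficients are bounded and $c_d$ is constant. Apply (S2) to
\[
\mu(r)=\min\{|g_v'(\zeta)|:\ |v|=r,\ g_v(\zeta)=0\}.
\]
Implicit differentiation gives $\partial_r\zeta_i=-(\partial_rg_v)(\zeta_i)/g_v'(\zeta_i)=O(r^{-N})$, uniformly in $t$, where $N\geq1$ does not depend on $k$. The roots of $f(\cdot,v)$ are $u_i=r^{2k}\zeta_i$. If $4k\geq N+2$, then $\partial_r|u_i|^2=O(r^{4k-N})=O(r^2)$. Hence there is $r_1\in(0,r_0]$ such that
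\[
\partial_r\bigl(r^2+s|u_i|^2\bigr)>0\qquad\text{for all }0<r\leq r_1,\ s\in[0,1],\ t\text{ and }i.
\]

Fix $0<\rho<r_1$. For each $i$, $s$ and $t$, the equation $r^2+s|u_i(r,t)|^2=\rho^2$ has exactly one solution $r\in(0,\rho]$, and it depends smoothly on $(s,t)$. For fixed $(s,t)$ the $d$ resulting values $u_i$ are distinct: if two agreed, the equation would force their radii $r$ to agree, and $g_v$ would have a multiple root. Consequently
\[
K_s=\{(u,v/|v|):\ f(u,v)=0,\ s|u|^2+|v|^2=\rho^2\},\qquad s\in[0,1],
\]
is a smooth isotopy of closed braids in $\C\times S^1$. It starts at the closed braid $B$, scaled by $\rho^{2k}$, and ends at $f^{-1}(0)\cap S^3_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $B_j\in\B_{n-j}$ with closure $L_j$. Take $\Phi$, $Z$ and $w$ from Proposition~\ref{prop:plane} and $\gamma$ from Lemma~\ref{lem:loop}, and set
\[
g_v=\Phi(\gamma(v))\in\Pn.
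\]
The coefficients of $g_v$ are polynomials in $\gamma$ and $\bar\gamma$, so they lie in $\cR$. On every small circle $|v|=r$ the loop $\gamma$ avoids $Z$ and represents $w$. Hence $g_v^{(j)}$ has simple roots there, and they form a braid conjugate to $B_j$. Define $f$ by Eq.~\eqref{eq:scale} with $d=n$. Then
\[
\partial_u^jf(u,v)=|v|^{2k(n-j)}\,g_v^{(j)}\!\left(\frac{u}{|v|^{2k}}\right),
\]
which is Eq.~\eqref{eq:scale} for $g_v^{(j)}$, with $d=n-j\geq2$ and the same $k$. For large $k$, Lemma~\ref{lem:scale} applies to all $j=0,\ldots,m$ at once and proves the theorem.
\end{proof}

\begin{example}
For $n=3$ and $m=1$ one explicit plane serves for all pairs of braids, namely
\[
\Phi(z)=u^3-3zu+14z-72.
\]
Its discriminant is $108(z-4)(z-9)(z-36)$ and its $u$-derivative is $3(u^2-z)$, so $Z_0=\{4,9,36\}$ and $Z_1=\{0\}$. For $4<z<9$ the three roots are real. The left two collide at $z=4$ and the right two at $z=9$, and both points are simple zeros of the discriminant. Thus $x_4$ and $x_9$ act on the roots as the Artin generators $\sigma_1,\sigma_2\in\B_3$, while $x_0$ acts on the critical points as $\sigma_1\in\B_2$. For the word $w=(x_4x_9^{-1})^2x_0^3$, Eqs.~\eqref{eq:gamma} and \eqref{eq:scale} give a polynomial $f$, cubic in $u$, such that the link of $f$ is the figure-eight knot and the link of $f_u$ is a trefoil.
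\end{example}

\end{document}
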